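\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,vmargin=2.7cm,hmargin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathfrak U}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Wlip}{W^{1,\infty}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Hypothesis}{Hypothesis}

\begin{document}

\title[Stochastic Camassa--Holm type equation]{A short proof of well-posedness for a stochastic Camassa--Holm type equation}
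\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Rohde and Tang proved local well-posedness in $H^s(\R)$, $s>3/2$, and a blow-up criterion for a generalized Camassa--Holm equation with nonlinear multiplicative noise. We give a short proof of their theorem. The maximal solution is obtained from a mollified equation in a single limit, without smoothing the data. Continuous dependence follows by subtracting the energy identities of two solutions and applying Taylor's formula to the energy flux, which is a polynomial on $H^s$. The argument needs no moment condition, and it gives stability in probability up to any stopping time before blow-up.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $k\ge1$ be an integer and $\W$ a cylindrical Wiener process. This note concerns the equation
\begin{equation}\label{gCH}
u_t-u_{xxt}+(k+2)u^ku_x-(1-\partial_x^2)h(t,u)\dot\W=(k+1)u^{k-1}u_xu_{xx}+u^ku_{xxx},\qquad x\in\R.
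\end{equation}
Without noise, $k=1$ gives the Camassa--Holm (CH) equation \cite{CH,FF}, whose solutions can break in finite time \cite{CE}, and $k=2$ gives the Novikov equation \cite{No}. Inverting $1-\partial_x^2$ leads to the Cauchy problem
\begin{equation}\label{P}
{\rm d}u+B(u)\dd t=h(t,u)\dd\W,\qquad u(0)=u_0,\qquad B(u):=u^ku_x+F(u),
\end{equation}
where
\[
F(u):=(1-\partial_x^2)^{-1}\Big[\partial_x\Big(u^{k+1}+\frac{2k-1}{2}u^{k-1}u_x^2\Big)+\frac{k-1}{2}u^{k-2}u_x^3\Big]
\]
and the last term is absent for $k=1$. The main theorem of Miao, Rohde and Tang \cite[Theorem 1.1]{MRT} covers three topics in $H^s$, $s>3/2$:
\begin{itemize}
\item existence and uniqueness of a local solution;
\item extension to a maximal solution, with a blow-up criterion in $\Wlip$;
\item continuous dependence on the initial data.
\end{itemize}
Our aim is a simpler proof of all three.

We first recall the closest work. Rohde and Tang \cite{RT} treated the first two topics on the torus. Tang and Wang \cite{TW} gave an abstract theory for them that needs neither compactness nor moments; see also \cite{APT}. That theory places a cut-off in the norm used to compare solutions, so its direct application to \eqref{P} requires $s>5/2$. On the third topic, Karlsen, Tang and Wang \cite{KTW} work with continuity in a weaker norm for stochastic Euler equations. Luo, Yin and Zheng \cite{LYZ} prove continuity in $H^s$ for the CH equation with linear noise, by reduction to the deterministic theory. For deterministic equations, the usual tools are the Bona--Smith argument \cite{BS} and frequency envelopes \cite{ABITZ}. Both rest on estimates above the level $H^s$, which we shall not need.

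\subsection{Notations}
We fix a complete right-continuous filtered probability space $(\Omega,\{\F_t\},\p)$ carrying $\W$, which is cylindrical on a separable Hilbert space $\U$. We set $\inf\emptyset=\infty$ and omit ``almost surely'' where no confusion can arise.

Functions are real-valued, and $D=(1-\partial_x^2)^{1/2}$. The symbols $\|\cdot\|_\rho$ and $(\cdot,\cdot)_\rho$ denote the norm and inner product both of $H^\rho=H^\rho(\R)$ and of the Hilbert--Schmidt space $\mathcal L_2(\U;H^\rho)$. Throughout, $s>3/2$ is fixed, as are $r$ and $c$ with
\[
\max\{3/2,\,s-1\}<r<s,\qquad \|u\|_{\Wlip}\le c\|u\|_r.
\]
Constants $C$, $C_N$, etc.\ are deterministic. They may depend on $s$, $k$ and $h$.

For $\e\in[0,1]$ let $J_\e=\exp(\e^2\partial_x^2)$, so that $J_0=I$. This operator is self-adjoint on each $H^\rho$, is a contraction on $H^\rho$ and on $\Wlip$, and is smoothing if $\e>0$. As $\e\to0$ it tends strongly to $I$ on $H^\rho$, and
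\begin{equation}\label{J}
\|u-J_\e u\|_{s-1}\le\e\|u\|_s.
\end{equation}

\subsection{Definitions and assumptions}
The notion of solution is that of \cite{MRT}.

\begin{Definition}\label{def}
A \emph{local solution} $(u,\tau)$ consists of a stopping time $\tau>0$ and a predictable $H^s$-valued process $u$ such that $u(\cdot\wedge\tau)$ is continuous in $H^s$ and the integral form of \eqref{P} holds in $H^{s-1}$ up to time $\tau$. \emph{Uniqueness} means that two local solutions with the same datum agree up to the smaller of their stopping times. A pair $(u,\tau^*)$ is a \emph{maximal solution} if there are local solutions $(u,\tau_n)$ with $\tau_n\uparrow\tau^*$ and $\sup_{[0,\tau_n]}\|u\|_s\ge n$ on $\{\tau^*<\infty\}$.
\end{Definition}

Equivalently, a maximal solution solves \eqref{P} on $[0,\tau^*)$, where $\tau^*>0$, is continuous in $H^s$ there, and is unbounded in $H^s$ if $\tau^*<\infty$. Indeed, one can then take
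\begin{equation}\label{taun}
\tau_n=\inf\{t<\tau^*:\|u(t)\|_s\ge\|u_0\|_s+n\}.
\end{equation}
By convention, a supremum over $[0,\sigma]$ involving a maximal solution is infinite when $\sigma\ge\tau^*$.

\begin{Hypothesis}\label{H}
The map $h:[0,\infty)\times H^s\to\mathcal L_2(\U;H^s)$ is measurable, and there are non-decreasing functions $f,g:[0,\infty)\to[0,\infty)$ such that, for all $t\ge0$,
\begin{align}
\|h(t,u)\|_s&\le f(\|u\|_{\Wlip})(1+\|u\|_s),\label{growth}\\
\|h(t,u)-h(t,v)\|_\rho&\le g(N)\|u-v\|_\rho\qquad\text{if }\rho\in\{s-1,s\}\text{ and }\|u\|_s,\|v\|_s\le N.\label{lip}
\end{align}
\end{Hypothesis}

This is implied by Hypothesis 1 of \cite{MRT}, which is imposed on the whole Sobolev scale. The case $\rho=s-1$ of \eqref{lip} follows from condition ${\bf H_1(2)}$ there if $s>5/2$, and from ${\bf H_1(3)}$ if $s\le5/2$.

\subsection{Main results and remarks}
Initial data are always $\F_0$-measurable $H^s$-valued random variables.

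\begin{Theorem}\label{main}
Let $s>3/2$ and $k\ge1$, assume Hypothesis \ref{H}, and let $u_0$ be any initial datum.
\begin{enumerate}[label={\bf(\roman*)}]
\item\label{i} {\rm(Existence and uniqueness)} Local solutions to \eqref{P} are unique, and there is one, $(u,\tau_1)$, with $\sup_{[0,\tau_1]}\|u\|_s\le\|u_0\|_s+1$. In particular, $\E\sup_{[0,\tau_1]}\|u\|_s^2<\infty$ if $\E\|u_0\|_s^2<\infty$.

\item\label{ii} {\rm(Blow-up criterion)} It extends to a unique maximal solution $(u,\tau^*)$, and
\[
\limsup_{t\uparrow\tau^*}\|u(t)\|_s=\limsup_{t\uparrow\tau^*}\|u(t)\|_{\Wlip}=\infty\quad\text{a.s.\ on }\{\tau^*<\infty\}.
\]

\item\label{iii} {\rm(Stability)} Let $\sigma$ be a stopping time with $0<\sigma<\tau^*$. If $v_n$ are maximal solutions with $\|v_n(0)-u_0\|_s\to0$ in probability, then
\begin{equation}\label{stab1}
\sup_{[0,\sigma]}\|v_n-u\|_s\to0\quad\text{in probability}.
\end{equation}
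Moreover, for each $\epsilon>0$ there is $\delta>0$ with the following property. For every maximal solution $v$ with $\|v(0)-u_0\|_{L^2(\Omega;H^s)}<\delta$, there is a stopping time $\tau\in(0,\sigma]$ such that
\begin{equation}\label{stab2}
\E\sup_{[0,\tau]}\|v-u\|_s^2<\epsilon,\qquad\p\{\tau\ne\sigma\}<\epsilon.
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem1}
We compare the statement with \cite[Theorem 1.1]{MRT}.
\begin{enumerate}[label={\bf(\arabic*)}]
\item The stability assertion there is the first inequality in \eqref{stab2}, for data that are bounded and close in $L^\infty(\Omega;H^s)$. It follows by taking $\sigma=T\wedge\tau_1$. The second inequality in \eqref{stab2} adds that $\tau$ does not shrink to zero as $v(0)\to u_0$.
\item In \cite{MRT} the blow-up criterion is written as the equality of the events on which the two upper limits are infinite, with no explicit restriction to $\{\tau^*<\infty\}$. It has to be read as a statement about finite-time blow-up, which is what the argument cited there, \cite[Lemma 3.1]{RT}, proves. On $\{\tau^*=\infty\}$ the equality can fail even for $h=0$; see Remark \ref{example}.
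\end{enumerate}
\end{Remark}

\begin{Remark}\label{rem2}
We now describe the simplifications and their sources.
\begin{enumerate}[label={\bf(\arabic*)}]
\item The proof in \cite{MRT} solves a cut-off problem for $s>3$, obtains time continuity from Kolmogorov's theorem, and removes the cut-off by partitioning $\Omega$. It reaches $s>3/2$ by a second approximation with smoothed data. This step and the proof of stability use the lemma of Glatt-Holtz and Ziane \cite{GZ} and an It\^o estimate for a product of a low norm and the $H^{s+1}$-norm. The maximal solution and the blow-up criterion are taken from other papers. None of these steps is needed below.

\item We use one standard mollified equation \cite{MB}, and we stop its $j$-th solution when the $\Wlip$-norm reaches $j$. Along a rapidly convergent sequence these times increase, and their limit is the blow-up time. Existence, maximality and the criterion thus come together. The use of a rapidly convergent sequence with moving exit levels is adapted from \cite{GZ}. Goodair \cite{Go1,Go2} extended that lemma to construct solutions up to blow-up in a weaker norm. The version we need is elementary and is proved in place.

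\item The main point concerns stability. The energy flux $(B(u),u)_s$ extends to a continuous \emph{polynomial} $\Lambda$ on $H^s$. Hence $\Lambda(v)-\Lambda(u)$ is linear in $v-u$ up to an error $O(\|v-u\|_s^2)$. Weak convergence removes the linear term, and Gr\"onwall's inequality absorbs the error. Passing from weak to strong convergence through an energy identity is an old idea, often associated with Ball \cite{Ba}. We do not know of an earlier use of this expansion to prove continuous dependence for quasilinear equations.

\item All stochastic a priori bounds come from Lemma \ref{gronwall}, a simple form of the inequalities of Lenglart \cite{Le} and Scheutzow \cite{Sc}, in which the martingale need not be estimated. Beyond basic functional analysis and It\^o calculus in Hilbert spaces, the proof quotes only the Kato--Ponce estimates \eqref{KP}.
\end{enumerate}
\end{Remark}

Section \ref{sec2} contains the estimates and Section \ref{sec3} the proof of Theorem \ref{main}. Section \ref{sec4} briefly deduces the other two theorems of \cite{MRT}. Two standard lemmas are proved in Appendix \ref{app}.

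\section{Mollified problem: Basic estimates}\label{sec2}

\subsection{The approximation scheme}
For $\e\in[0,1]$ consider
\begin{equation}\label{Pe}
{\rm d}u+J_\e B(J_\e u)\dd t=h(t,u)\dd\W.
\end{equation}
Definition \ref{def} applies to this equation too, and $\e=0$ gives \eqref{P}. For $\rho>3/2$ the space $H^{\rho-1}$ is an algebra, so $B:H^\rho\to H^{\rho-1}$ is a continuous homogeneous polynomial of degree $k+1$. Thus, for $\e>0$, both coefficients in \eqref{Pe} are bounded and Lipschitz on balls of $H^s$, uniformly in $t$. Such an It\^o equation has a unique maximal solution for every datum. This is the globally Lipschitz theorem \cite[Chapter 7]{DZ} with the usual localization.

For a maximal solution $(u,\tau^*)$ to \eqref{Pe} and $N,R\ge1$, put
\[
\theta_N(u):=\inf\{t<\tau^*:\|u(t)\|_s\ge N\},\qquad
\sigma_R(u):=R\wedge\inf\{t<\tau^*:\|u(t)\|_{\Wlip}\ge R\}.
\]
Note that $R\wedge\theta_N(u)<\tau^*$.

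\subsection{The energy identity}

\begin{Lemma}\label{flux}
For every $u\in H^s$ the limit $\Lambda(u):=\lim_{\e\downarrow0}(J_\e B(u),J_\e u)_s$ exists. It equals $(B(u),u)_s$ if $u\in H^{s+1}$, and
\begin{equation}\label{tame}
|\Lambda(u)|\le C\|u\|_{\Wlip}^k\|u\|_s^2.
\end{equation}
There is a continuous map $G:H^s\to H^s$, bounded on balls, such that
\begin{equation}\label{taylor}
|\Lambda(v)-\Lambda(u)-(G(u),v-u)_s|\le C_N\|v-u\|_s^2\qquad\text{if }\|u\|_s,\|v\|_s\le N.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\ell=k+2$. The polynomial $\Lambda_\e(u):=(J_\e B(u),J_\e u)_s$ is the diagonal of the symmetric $\ell$-linear form
\[
L_\e(u_1,\dots,u_\ell)=\frac1{2^\ell\ell!}\sum_{e_i=\pm1}e_1\cdots e_\ell\,\Lambda_\e(e_1u_1+\dots+e_\ell u_\ell).
\]
By \eqref{B1}, these forms are bounded on $H^s$ uniformly in $\e$. They converge when all arguments lie in $H^{s+1}$, because $\Lambda_\e(u)\to(B(u),u)_s$ there. By density they converge everywhere to a bounded symmetric form $L$, and $\Lambda(u)=L(u,\dots,u)$. The bound \eqref{tame} is inherited from \eqref{B1}. Define $G$ by $(G(u),w)_s=\ell L(u,\dots,u,w)$. Expanding $\Lambda(u+w)$ by the binomial formula gives \eqref{taylor}.
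\end{proof}

\begin{Lemma}\label{energy}
Let $\tau$ be a bounded stopping time. Suppose that $u$ is adapted, continuous in $H^{s-1}$, and solves \eqref{P} on $[0,\tau]$, with $\sup_{[0,\tau]}\|u\|_s<\infty$ a.s. Then $u\in C([0,\tau];H^s)$, and for $t\le\tau$,
\begin{equation}\label{id}
\|u(t)\|_s^2=\|u(0)\|_s^2+\int_0^t\big[\|h(t',u)\|_s^2-2\Lambda(u)\big]\dd t'+2\int_0^t(u,h(t',u)\dd\W)_s.
\end{equation}
\end{Lemma}

\begin{proof}
For $\e>0$, $J_\e u$ is an It\^o process in $H^s$, and therefore
\[
\|J_\e u(t)\|_s^2=\|J_\e u(0)\|_s^2+\int_0^t\big[\|J_\e h(t',u)\|_s^2-2\Lambda_\e(u)\big]\dd t'+2\int_0^t(J_\e^2u,h(t',u)\dd\W)_s.
\]
Along each path the integrands converge boundedly, by \eqref{growth}, \eqref{B1} and Lemma \ref{flux}. So the right side converges to that of \eqref{id}, uniformly on $[0,\tau]$ in probability, and hence a.s.\ along a subsequence. The left side converges for every $t$. This proves \eqref{id} and shows that $\|u\|_s$ is continuous. Being bounded in $H^s$ and continuous in $H^{s-1}$, the path is weakly continuous in $H^s$. It is therefore strongly continuous.
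\end{proof}

\subsection{Uniform estimates}

\begin{Lemma}\label{uniform}
Every maximal solution $(u,\tau^*)$ to \eqref{Pe}, with any $\e\in[0,1]$, satisfies
\begin{equation}\label{bound}
\p\{\theta_N(u)\le\sigma_R(u)\}\le C_R/N+\p\{1+\|u(0)\|_s^2\ge N\}.
\end{equation}
Consequently $\sigma_R(u)<\tau^*$, and $\sigma_R(u)\uparrow\tau^*$ as $R\to\infty$.
\end{Lemma}

\begin{proof}
We work on $[0,\theta_N(u)\wedge\sigma_R(u)]$ with $X=1+\|u\|_s^2$. The drift of $X$ is $\|h(t,u)\|_s^2-2\Lambda(J_\e u)$, by It\^o's formula if $\e>0$ and by Lemma \ref{energy} if $\e=0$. By \eqref{growth} and \eqref{tame}, it is at most $C_RX$. Lemma \ref{gronwall} with $A\equiv X(0)$, $a=N$ and $b=N^2$ yields \eqref{bound}.

If $\tau^*\le\sigma_R(u)$, then $\theta_N(u)\le\sigma_R(u)$ for all $N$, which has probability zero by \eqref{bound}. The last assertion follows from the continuity of $u$ on $[0,\tau^*)$.
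\end{proof}

\subsection{Comparison of two solutions}

\begin{Lemma}\label{difference}
Let $u$ and $v$ solve \eqref{Pe} with parameters $\e,\eta\in[0,1]$ up to a stopping time $\tau\le T$, with $\|u\|_s,\|v\|_s\le N$ on $[0,\tau)$. Then there is a continuous local martingale $M$, starting at $0$, such that $w=u-v$ satisfies
\[
\|w(t)\|_{s-1}^2\le\|w(0)\|_{s-1}^2+C_NT(\e+\eta)+C_N\int_0^t\|w\|_{s-1}^2\dd t'+M(t),\qquad t\le\tau.
\]
\end{Lemma}

\begin{proof}
Put $\tilde u=J_\e u$ and $\tilde v=J_\eta v$. By \eqref{J}, each of $J_\e w$, $J_\eta w$ and $\tilde u-\tilde v$ lies within $2N(\e+\eta)$ of $w$ in $H^{s-1}$. Also $\|B(\tilde u)\|_{s-1},\|B(\tilde v)\|_{s-1}\le C_N$. Hence \eqref{B2} gives
\begin{align*}
|(J_\e B(\tilde u)-J_\eta B(\tilde v),w)_{s-1}|&=|(B(\tilde u),J_\e w)_{s-1}-(B(\tilde v),J_\eta w)_{s-1}|\\
&\le|(B(\tilde u)-B(\tilde v),\tilde u-\tilde v)_{s-1}|+C_N(\e+\eta)\\
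&\le C_N\big(\|w\|_{s-1}^2+\e+\eta\big).
\end{align*}
Now apply It\^o's formula in $H^{s-1}$ and use \eqref{lip} with $\rho=s-1$.
\end{proof}

The next statement serves both for existence and for stability.

\begin{Proposition}\label{compare}
Let $u_n$ and $v_n$ be maximal solutions to \eqref{Pe} with parameters $\e_n,\eta_n\to0$, the value $0$ being allowed. Suppose that $u_n(0)=u_0$ and that $\|v_n(0)-u_0\|_s\to0$ in probability. Then, for each $R$,
\begin{gather}
\lim_{N\to\infty}\limsup_{n\to\infty}\p\{\theta_N(u_n)\wedge\theta_N(v_n)\le\sigma_R(u_n)\}=0,\label{c1}\\
\sup_{[0,\sigma_R(u_n)]}\|u_n-v_n\|_r\to0\quad\text{in probability}.\label{c2}
\end{gather}
\end{Proposition}

\begin{proof}
Fix $N$, and let $\tau_n=\theta_N(u_n)\wedge\theta_N(v_n)\wedge\sigma_R(u_n)$ and $d_n=\sup_{[0,\tau_n]}\|u_n-v_n\|_r$. By Lemmas \ref{difference} and \ref{gronwall}, $\sup_{[0,\tau_n]}\|u_n-v_n\|_{s-1}\to0$ in probability. On $[0,\tau_n]$ we also have $\|u_n-v_n\|_s\le2N+\|v_n(0)-u_0\|_s$. Interpolation shows that $d_n\to0$ in probability.

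If $cd_n\le1$, then $\|v_n\|_{\Wlip}<R+1$ on $[0,\tau_n)$, so $\tau_n\le\sigma_{R+1}(v_n)$. The event in \eqref{c1} is therefore contained in
\[
\{cd_n>1\}\cup\{\theta_N(u_n)\le\sigma_R(u_n)\}\cup\{\theta_N(v_n)\le\sigma_{R+1}(v_n)\},
\]
and \eqref{c1} follows from \eqref{bound}. Outside that event $\tau_n=\sigma_R(u_n)$, which gives \eqref{c2}.
\end{proof}

\section{Proof for Theorem \ref{main}}\label{sec3}

\subsection{Proof for \ref{i}: Existence and uniqueness}

\subsubsection{Uniqueness}
Take two local solutions with the same datum. Stop them at time $T$, or earlier if one of them ends or reaches $H^s$-norm $N$. By Lemma \ref{difference} with $\e=\eta=0$ and Lemma \ref{gronwall} with $A\equiv0$, they agree up to that time. Let $N,T\to\infty$.

\subsubsection{Existence}
For $\e>0$ let $u^\e$ be the maximal solution to \eqref{Pe} with datum $u_0$.

\smallskip
\textbf{Step 1: The limit and its lifetime.}
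Since \eqref{c2} holds for arbitrary null sequences of parameters, there are $\e_j\downarrow0$ such that
\[
\p\Big\{\sup_{[0,\sigma_j(u^\e)]}\|u^\e-u^\eta\|_r>2^{-j}\Big\}\le2^{-j}\qquad\text{for all }\e,\eta\in(0,\e_j].
\]
Write $u_j=u^{\e_j}$ and $\zeta_j=\sigma_j(u_j)$. By the Borel--Cantelli lemma, almost surely, for all large $j$,
\[
\|u_{j+1}-u_j\|_r\le2^{-j}\quad\text{on }[0,\zeta_j].
\]
For large $j$ we also have $\|u_0\|_{\Wlip}<j$ and $c2^{-j}<1$. Then $\|u_{j+1}\|_{\Wlip}\le j+c2^{-j}<j+1$ on $[0,\zeta_j]$, and so $\zeta_j<\zeta_{j+1}$. Hence $\tau^*:=\lim_j\zeta_j$ is a positive stopping time. Moreover, $u:=\lim_j\mathbf 1_{[0,\zeta_j]}u_j$ is a predictable process, continuous in $H^r$ on $[0,\tau^*)$, and
\begin{equation}\label{conv}
\|u-u_j\|_r\le2^{1-j}\quad\text{on }[0,\zeta_j]\text{, for all large }j.
\end{equation}
If $\tau^*<\infty$, then $\zeta_j<j$ for large $j$, which means that $\|u_j(\zeta_j)\|_{\Wlip}=j$. Thus
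\begin{equation}\label{blow}
\limsup_{t\uparrow\tau^*}\|u(t)\|_{\Wlip}=\infty\quad\text{on }\{\tau^*<\infty\}.
\end{equation}
In particular the times $\sigma_R(u)$, defined by the same formula as before, are smaller than $\tau^*$ and increase to $\tau^*$.

\smallskip
\textbf{Step 2: The limit is a solution.}
Fix $R$, and let $\nu=\sigma_R(u)$ and $\nu_j=\nu\wedge\sigma_{R+1}(u_j)$. By \eqref{conv}, almost surely $\nu_j=\nu$ for all large $j$. By \eqref{bound}, the variables $S_j=\sup_{[0,\nu_j]}\|u_j\|_s$ are bounded in probability. Fatou's lemma gives $S:=\liminf_jS_j<\infty$ a.s., and lower semicontinuity of the norm gives $\sup_{[0,\nu]}\|u\|_s\le S$. Therefore
\[
\sup_{[0,\nu_j]}\|h(t,u_j)-h(t,u)\|_{s-1}\le g(S_j+S)\sup_{[0,\nu_j]}\|u_j-u\|_{s-1}\to0\quad\text{in probability}.
\]
So the stochastic integrals in \eqref{Pe}, stopped at $\nu_j$, converge in $H^{s-1}$, uniformly in time and in probability. Since $B:H^r\to H^{r-1}$ is a continuous polynomial, $J_{\e_j}B(J_{\e_j}u_j)\to B(u)$ in $H^{r-1}$ on $[0,\nu]$, boundedly along each path. Passing to the limit, we find that $u$ solves \eqref{P} on $[0,\nu]$.

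Lemma \ref{energy} now shows that $u\in C([0,\nu];H^s)$. Letting $R\to\infty$ and using \eqref{blow}, we conclude that $(u,\tau^*)$ is a maximal solution. The time $\tau_1$ in \eqref{taun} has the property required in \ref{i}.\qed

\subsection{Proof for \ref{ii}: Blow-up criterion}
The criterion is \eqref{blow}, together with $H^s\hookrightarrow\Wlip$. Let $(v,\tau)$ be a local solution with datum $u_0$. By uniqueness it agrees with any maximal solution $(u,\tau^*)$ up to $\tau\wedge\tau^*$. It is bounded in $H^s$ on bounded parts of $[0,\tau]$, so $\tau<\tau^*$ whenever $\tau^*<\infty$. Thus every maximal solution extends every local solution, and the maximal solution is unique.\qed

\subsection{Proof for \ref{iii}: Stability}
Let $w_n=v_n-u$. Fix $R$ and $N$, and set $\nu_n=\sigma_R(u)\wedge\theta_N(u)\wedge\theta_N(v_n)$. Proposition \ref{compare}, with $u_n=u$ and $\e_n=\eta_n=0$, gives
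\[
\delta_n:=\sup_{[0,\nu_n]}\|w_n\|_{s-1}\to0\quad\text{in probability}.
\]
Abbreviate $h=h(t,u)$ and $h_n=h(t,v_n)$. For $t<\nu_n$, \eqref{lip} and \eqref{taylor} give
\[
\big[\|h_n\|_s^2-2\Lambda(v_n)\big]-\big[\|h\|_s^2-2\Lambda(u)\big]\le2(h,h_n-h)_s-2(G(u),w_n)_s+C_N\|w_n\|_s^2.
\]
Subtract the identities \eqref{id} for $v_n$ and $u$, and use $\|v_n\|_s^2-\|u\|_s^2=\|w_n\|_s^2+2(u,w_n)_s$. This yields
\begin{equation}\label{key}
\|w_n(t)\|_s^2\le A_n(t)+C_N\int_0^t\|w_n\|_s^2\dd t'+M_n(t),\qquad t\le\nu_n,
\end{equation}
where $M_n$ is a continuous local martingale starting at $0$ and
\[
A_n(t)=\|w_n(0)\|_s^2+2(u_0,w_n(0))_s-2(u(t),w_n(t))_s+2\int_0^t\big[(h,h_n-h)_s-(G(u),w_n)_s\big]\dd t'.
\]

If $\nu_n=0$, then $A_n(0)=\|w_n(0)\|_s^2$. Otherwise, every inner product in $A_n$ has the form $(a,b)_s$, where $a$ does not depend on $n$, and where $\|a\|_s,\|b\|_s\le C_N$ and $\|b\|_{s-1}\le C_N\delta_n$ by Hypothesis \ref{H}. For $\e>0$,
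\[
|(a,b)_s|\le\|a-J_\e a\|_s\|b\|_s+\|J_\e a\|_{s+1}\|b\|_{s-1}.
\]
In both cases, therefore,
\[
\sup_{[0,\nu_n]}|A_n|\le\|w_n(0)\|_s^2+C_N\Delta_\e+C_{N,R,\e}\,\delta_n,
\]
where
\[
\Delta_\e=\sup_{[0,\sigma_R(u)]}\|(I-J_\e)u\|_s+\int_0^{\sigma_R(u)}\big[\|(I-J_\e)h\|_s+\|(I-J_\e)G(u)\|_s\big]\dd t.
\]
As $\e\to0$, $\Delta_\e\to0$ a.s., by compactness of $u([0,\sigma_R(u)])$ in $H^s$ and dominated convergence. Letting first $n\to\infty$ and then $\e\to0$, we see that $\sup_{[0,\nu_n]}|A_n|\to0$ in probability.

By \eqref{key} and Lemma \ref{gronwall}, $\sup_{[0,\nu_n]}\|w_n\|_s\to0$ in probability. Since $N$ is arbitrary, \eqref{c1} allows us to replace $\nu_n$ by $\sigma_R(u)$. Since $\sigma_R(u)\uparrow\tau^*>\sigma$, we obtain \eqref{stab1}.

For \eqref{stab2}, associate with a maximal solution $v$ the stopping time
\[
\tau(v)=\sigma\wedge\inf\{t:\|v(t)-u(t)\|_s\ge\|v(0)-u_0\|_s+1\}.
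\]
It is positive and precedes the lifetime of $v$. Suppose that $v_n(0)-u_0\to0$ in $L^2(\Omega;H^s)$. By \eqref{stab1}, $\p\{\tau(v_n)\ne\sigma\}\to0$ and $\sup_{[0,\tau(v_n)]}\|w_n\|_s^2\to0$ in probability. These suprema are dominated by the uniformly integrable sequence $(\|w_n(0)\|_s+1)^2$, so their expectations tend to zero. As the sequence was arbitrary, the required $\delta$ exists.\qed

\begin{Remark}\label{example}
Here is the example announced in Remark \ref{rem1}. Let $k=1$, $h=0$, $s=3$ and $m=u-u_{xx}$, with $0\le m_0\in C_c^\infty$ and $m_0\not\equiv0$. We use the following classical facts (see \cite{CH,Co}). The solution is global and satisfies $m_t+um_x+2u_xm=0$. Along the flow $y_t=u(t,y)$, $y(0,x)=x$, one has $m(t,y)y_x^2=m_0$. The quantities $\int m$ and
\[
H=\int(u^3+uu_x^2)=\int(u^2-u_x^2)m
\]
are conserved.

Since $u=\frac12{\rm e}^{-|\cdot|}\star m$ and $m\ge0$, we have $|u_x|\le u\le\frac12\|m_0\|_{L^1}$ and $H>0$. The equation for $m$ gives $\frac{\rm d}{{\rm d}t}\int_{-\infty}^{y(t,x)}m=-\frac12(u^2-u_x^2)(t,y)$. Hence $\int_0^\infty(u^2-u_x^2)(t,y)\dd t\le2\|m_0\|_{L^1}$ for every $x$. If $m\le K$ for all time, then $m(t,y)y_x\le\sqrt{Km_0}$, and a change of variables gives
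\[
\int_0^\infty H\dd t\le2\|m_0\|_{L^1}\int\sqrt{Km_0}\dd x<\infty,
\]
which is impossible. So $\|u(t)\|_3$ is unbounded as $t\to\infty$, although $\|u(t)\|_{\Wlip}$ is bounded.
\end{Remark}

\section{Two further consequences}\label{sec4}

This section is not used in the proof of Theorem \ref{main}. Let $s>5/2$. Then each of Hypotheses 2 and 3 of \cite{MRT} implies our Hypothesis \ref{H}.

\subsection{Noise prevents blow-up}
Let the noise be $q(t,u)\dd W$ with a scalar Brownian motion $W$, and let $\rho=s-1$. Condition ${\bf H_3(3)}$ of \cite{MRT} provides a constant $N_1>0$ and an increasing unbounded function $V\in C^2([0,\infty);[0,\infty))$ such that
\[
V'(\|u\|_\rho^2)\big[\|q(t,u)\|_\rho^2-2(B(u),u)_\rho\big]+2V''(\|u\|_\rho^2)(q(t,u),u)_\rho^2\le N_1,\qquad u\in H^s.
\]
By It\^o's formula in $H^\rho$, $X=V(\|u\|_\rho^2)$ satisfies $X(t)\le X(0)+N_1T+M(t)$ on $[0,T\wedge\sigma_R(u)]$, with a local martingale $M$. Lemma \ref{gronwall} with $C=0$ bounds $\sup X$ in probability, uniformly in $R$. So $u$ is a.s.\ bounded in $H^\rho\hookrightarrow\Wlip$ on $[0,T\wedge\tau^*)$, and \ref{ii} gives $\tau^*>T$. Hence $\tau^*=\infty$ a.s., which is \cite[Theorem 1.3]{MRT}.

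\subsection{Weak instability}
Under its Hypothesis 2, which forces $h(t,0)=0$, \cite[Theorem 1.2]{MRT} asserts that at least one of two statements is true. The first is that, for large $R$, the exiting time $\inf\{t:\|u(t)\|_s>R\}$ of the zero solution is not strongly stable. This means that it is not the limit of the exiting times along some sequence of data tending to $0$ in every $H^{s'}$, $s'<s$.

That statement always holds. Take data of $H^s$-norm $R+1$ with Fourier support in $n\le|\xi|\le n+1$. They tend to $0$ in every such $H^{s'}$ and have exiting time $0$, whereas the zero solution never exits. This proves the dichotomy as stated. We make no claim about its second alternative, the failure of uniform continuity.

\appendix
\section{Auxiliary results}\label{app}

\begin{Lemma}\label{gronwall}
Let $\tau\le T$ be a stopping time. Let $X\ge0$ and $A$ be continuous adapted processes on $[0,\tau]$, and let $M$ be a continuous local martingale with $M(0)=0$. If, for a constant $C\ge0$,
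\[
X(t)\le A(t)+C\int_0^tX\dd t'+M(t),\qquad t\le\tau,
\]
then for all $a,b>0$,
\[
\p\Big\{\sup_{[0,\tau]}X\ge b\Big\}\le{\rm e}^{CT}\frac ab+\p\Big\{\sup_{[0,\tau]}A\ge a\Big\}.
\]
In particular, for a sequence of such inequalities with fixed $C$ and $T$, convergence $\sup|A_n|\to0$ in probability implies $\sup X_n\to0$ in probability.
\end{Lemma}

\begin{proof}
Let $\nu=\tau\wedge\inf\{t\le\tau:A(t)\ge a\}$ and $Y(t)=a+C\int_0^{t\wedge\nu}X\dd t'+M(t\wedge\nu)$. If $A(0)\ge a$, then $\nu=0$ and $Y\equiv a$. Otherwise $0\le X\le Y$ on $[0,\nu]$. Hence ${\rm e}^{-Ct}Y(t)$ is nonnegative, and its drift $C{\rm e}^{-Ct}(\mathbf 1_{\{t<\nu\}}X-Y)$ is nonpositive. It is thus a nonnegative supermartingale starting at $a$, and the maximal inequality gives $\p\{\sup_{[0,T]}Y\ge b\}\le{\rm e}^{CT}a/b$. On $\{\sup_{[0,\tau]}A<a\}$ we have $\nu=\tau$ and $X\le Y$ on $[0,\tau]$.
\end{proof}

We recall the estimates of Kato and Ponce \cite{KP}. For $\rho>0$ and all $a,z$ for which the right sides are finite,
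\begin{equation}\label{KP}
\begin{aligned}
\|az\|_\rho&\le C\big(\|a\|_{L^\infty}\|z\|_\rho+\|a\|_\rho\|z\|_{L^\infty}\big),\\
\|D^\rho(az)-aD^\rho z\|_{L^2}&\le C\big(\|a_x\|_{L^\infty}\|z\|_{\rho-1}+\|a\|_\rho\|z\|_{L^\infty}\big).
\end{aligned}
\end{equation}
The next two bounds are well known (compare \cite{Ka} and \cite[Appendix A]{MRT}). We include their proofs.

\begin{Lemma}
For $u,v\in H^s$ and $\e\in(0,1]$,
\begin{align}
|(J_\e B(u),J_\e u)_s|&\le C\|u\|_{\Wlip}^k\|u\|_s^2,\label{B1}\\
|(B(u)-B(v),u-v)_{s-1}|&\le C_N\|u-v\|_{s-1}^2\qquad\text{if }\|u\|_s,\|v\|_s\le N.\label{B2}
\end{align}
\end{Lemma}

\begin{proof}
By continuity we may assume that $u,v\in H^\infty$. Observe that $F(u)$ is a sum of terms $K(f_0f_1\cdots f_k)$, where $K$ is a Fourier multiplier of order at most $-1$ and each $f_i$ is $u$ or $u_x$.

\smallskip
\emph{Proof of \eqref{B1}.} Let $a=u^k$ and $z=D^su$. By \eqref{KP}, both $\|F(u)\|_s$ and $\|D^s(au_x)-az_x\|_{L^2}$ are at most $C\|u\|_{\Wlip}^k\|u\|_s$. It remains to bound $(az_x,J_\e^2z)_{L^2}$. The operator $J_\e^2$ is convolution with a centered Gaussian density $\kappa$. Integrating by parts and using that $\kappa'$ is odd, we get
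\[
(az_x,\kappa\star z)_{L^2}=-(a_xz,\kappa\star z)_{L^2}-\frac12\iint\big(a(x)-a(y)\big)\kappa'(x-y)z(x)z(y)\dd x\dd y.
\]
Since $\int\kappa=\int|x\kappa'(x)|\dd x=1$, Young's inequality bounds the absolute value by $\frac32\|a_x\|_{L^\infty}\|z\|_{L^2}^2$.

\smallskip
\emph{Proof of \eqref{B2}.} Let $w=u-v$ and $\rho=s-1>1/2$. The difference $F(u)-F(v)$ is a sum of terms $K(aw)$ and $K(aw_x)$ with $\|a\|_\rho\le C_N$. Multiplication by $a$ has norm at most $C\|a\|_\rho$ on $H^\rho$, hence on $H^{-\rho}$ by duality, and hence on $H^{\rho-1}$ by interpolation. Thus $\|F(u)-F(v)\|_\rho\le C_N\|w\|_\rho$.

Next, $u^ku_x-v^kv_x=(pw)_x$ with $p=\frac1{k+1}\sum_{i=0}^ku^iv^{k-i}$ and $\|p\|_s\le C_N$. Put $\mu(\xi)=\xi(1+\xi^2)^\rho$. Up to a positive constant factor, the real number $((pw)_x,w)_\rho$ equals
\[
{\rm i}\iint\mu(\xi)\,\hat p(\xi-\xi')\hat w(\xi')\overline{\hat w(\xi)}\dd\xi\dd\xi'
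=\frac{\rm i}2\iint\big(\mu(\xi)-\mu(\xi')\big)\hat p(\xi-\xi')\hat w(\xi')\overline{\hat w(\xi)}\dd\xi\dd\xi'.
\]
Here we averaged the left side with its complex conjugate, after exchanging $\xi$ and $\xi'$ in the latter. Now $|\mu(\xi)-\mu(\xi')|\le C|\xi-\xi'|\big[(1+\xi^2)^\rho+(1+\xi'^2)^\rho\big]$, so by symmetry
\[
|((pw)_x,w)_\rho|\le C\int(1+\xi^2)^\rho\,\big(|\widehat{p_x}|\star|\hat w|\big)\,|\hat w|\dd\xi\le C\|p_x\|_\rho\|w\|_\rho^2.
\]
The last step is the algebra property of $H^\rho$, applied to the functions with Fourier transforms $|\widehat{p_x}|$ and $|\hat w|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily, \emph{Nonlinear interpolation and the flow map for quasilinear equations}, arXiv:2410.06909.

\bibitem{APT} D. Alonso-Or\'an, P. H. C. Pang and H. Tang, \emph{Damping-diffusion-noise interactions in the stochastic Camassa--Holm equation}, arXiv:2410.07649.

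\bibitem{Ba} J. M. Ball, \emph{Global attractors for damped semilinear wave equations}, Discrete Contin. Dyn. Syst. 10 (2004), 31--52.

\bibitem{BS} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975), 555--601.

\bibitem{CH} R. Camassa and D. D. Holm, \emph{An integrable shallow water equation with peaked solitons}, Phys. Rev. Lett. 71 (1993), 1661--1664.

\bibitem{Co} A. Constantin, \emph{Existence of permanent and breaking waves for a shallow water equation: a geometric approach}, Ann. Inst. Fourier 50 (2000), 321--362.

\bibitem{CE} A. Constantin and J. Escher, \emph{Wave breaking for nonlinear nonlocal shallow water equations}, Acta Math. 181 (1998), 229--243.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

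\bibitem{FF} B. Fuchssteiner and A. S. Fokas, \emph{Symplectic structures, their B\"acklund transformations and hereditary symmetries}, Phys. D 4 (1981), 47--66.

\bibitem{GZ} N. Glatt-Holtz and M. Ziane, \emph{Strong pathwise solutions of the stochastic Navier--Stokes system}, Adv. Differential Equations 14 (2009), 567--600.

\bibitem{Go1} D. Goodair, \emph{Weak and strong solutions to nonlinear SPDEs with unbounded noise}, arXiv:2401.10076.

\bibitem{Go2} D. Goodair, \emph{Improved blow-up criterion in a variational framework for nonlinear SPDEs}, arXiv:2408.11678.

\bibitem{KTW} K. H. Karlsen, H. Tang and F.-Y. Wang, \emph{Stochastic Euler equations with pseudo-differential noise: continuous and discontinuous perturbations in compressible and incompressible flows}, arXiv:2605.16963.

\bibitem{Ka} T. Kato, \emph{Quasi-linear equations of evolution, with applications to partial differential equations}, Lecture Notes in Math. 448, Springer, 1975, 25--70.

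\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{Le} E. Lenglart, \emph{Relation de domination entre deux processus}, Ann. Inst. H. Poincar\'e Sect. B 13 (1977), 171--179.

\bibitem{LYZ} W. Luo, Z. Yin and P. Zheng, \emph{Invariant measure of the Camassa--Holm equation with linear multiplicative noise}, arXiv:2607.01611.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{MRT} Y. Miao, C. Rohde and H. Tang, \emph{Well-posedness for a stochastic Camassa--Holm type equation with higher order nonlinearities}, arXiv:2105.08607.

\bibitem{No} V. Novikov, \emph{Generalizations of the Camassa--Holm equation}, J. Phys. A 42 (2009), 342002.

\bibitem{RT} C. Rohde and H. Tang, \emph{On a stochastic Camassa--Holm type equation with higher order nonlinearities}, arXiv:2001.05754.

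\bibitem{Sc} M. Scheutzow, \emph{A stochastic Gronwall lemma}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 16 (2013), 1350019.

\bibitem{TW} H. Tang and F.-Y. Wang, \emph{A general framework for solving singular SPDEs with applications to fluid models driven by pseudo-differential noise}, arXiv:2208.08312.

\end{thebibliography}

\end{document}
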